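\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vg}{\mathfrak{v}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\du}{\delta^{1/2}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dir}{\,\mathrm{d}\rho}
\newcommand{\nep}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Wave kernel estimates by contour integration]{Wave kernel estimates on Damek--Ricci spaces\\ by contour integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

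\begin{abstract}
Let $L$ be the distinguished Laplacian of a Damek--Ricci space. We give a short proof of the pointwise estimates of M\"uller and Vallarino for the kernel of $\psi(\sqrt L/\lambda)\cos(t\sqrt L)$ and for its gradient, for all times $t$ and all frequencies $\lambda>0$. The kernel is written as an integral in complex time against an elementary function, and is estimated on a contour at distance $(1+\lambda)^{-1}$ from the singularities of that function. One computation covers even and odd dimensions, small and large distances, and radial derivatives of every order, and the resulting bound has no singularity at the identity. We also recover the $L^1$-estimates for the kernel and its gradient, and the Sobolev estimates for the wave equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a nonabelian group of $H$-type with Lie algebra $\vg\oplus\zg$, and let $S=N\rtimes\RR^+$ be the associated \emph{Damek--Ricci space} \cite{DR}. We write $n$ for its dimension, $\rho$ for its right Haar measure, $\delta$ for its modular function and $R(x)$ for the Riemannian distance from $x$ to the identity. Large balls of radius $R$ have volume comparable to $\nep^{QR}$, where $Q=\frac12\dim\vg+\dim\zg$. An orthonormal frame $X_0,\dots,X_{n-1}$ of left invariant vector fields defines the \emph{distinguished Laplacian}
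$$
L=-\sum_{i=0}^{n-1}X_i^2,
$$
a nonnegative selfadjoint operator on $L^2(\rho)$.

D.~M\"uller and M.~Vallarino \cite[Theorems 4.1 and 5.1]{MV} obtained pointwise bounds for the convolution kernel of
$$
\psi(\sqrt L/\lambda)\cos(t\sqrt L)
$$
and for its gradient. Here $\psi$ is an even bump function, which vanishes near the origin when $\lambda$ is large. Their work extends that of M\"uller and C.~Thiele \cite{MT} on $ax+b$ groups. It yields the basic multiplier estimates of \cite{HS,V} and $L^p$-estimates for the wave equation. The endpoint case of the latter was settled by Y.~Wang, L.~Yan and H.-W.~Zhang \cite{WYZ}, whose argument uses both pointwise theorems of \cite{MV}. Related kernels have been estimated through expansions of spherical functions; see \cite{APV} for Damek--Ricci spaces and \cite{KS} for symmetric spaces of higher rank.

The proof in \cite{MV} starts from the inverse Abel transform, which is a differential operator if $\dim\zg$ is even and involves a fractional integral if $\dim\zg$ is odd. Its action on exponentials is expanded separately for $R<1$ and $R\geq1$, and the terms are handled by five lemmata from \cite{MT} on symbols and oscillatory integrals. A second set of expansions is needed for the gradient.

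Our aim is a simpler proof of these pointwise bounds. Let $m$ be an even multiplier in $C_c^\infty(\RR)$, with inverse Fourier transform $g$. We show that the kernel of $m(\sqrt L)$ is a constant multiple of
\begin{equation}\label{intro}
\du\int_\gamma K(R,w)\,g'(w)\di w,
\end{equation}
where $\gamma$ is a loop around $[R,\infty)$ and $K$ is elementary. This follows from two beta integrals and Cauchy's formula. Since $\gamma$ avoids the singularities of $K$, we may differentiate and integrate by parts freely, and then take absolute values. The parity of $\dim\zg$ plays no role. We use no inversion formula for the Abel transform, no expansion of spherical functions and no symbol estimates. The outcome, Theorem \ref{main}, contains both pointwise theorems of \cite{MV}, as well as the improvement near $R=0$ announced in \cite[Remark 5.5]{MV}.

Formula \eqref{intro} is another form of the known inversion of the Abel transform \cite{ADY}, and it has several precedents. Writing a fractional derivative as a loop integral is classical. For real $w>R$ and even $n$, the function $K$ is a multiple of the fundamental solution of the shifted wave equation. In that role it appears, with the factorization \eqref{factor} below, in the work of J.-Ph.~Anker, P.~Martinot, E.~Pedon and A.~G.~Setti \cite[Section 3]{AMPS}; see \cite{IO} for earlier explicit solutions in rank one. Heat kernel formulae which do not depend on the parity of the dimension are due to J.-C.~Gruet \cite{G} on real hyperbolic spaces (see also \cite{O}) and to N.~Demni \cite{De} on Damek--Ricci spaces. What we add is the direct proof of \eqref{intro} and its use, on a contour adapted to the frequency, to estimate wave kernels.

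Section 2 collects the facts about $S$ that we quote. Formula \eqref{intro} is proved in Section 3, and the main theorem in Section 4. Section 5 treats the gradient and Section 6 the wave equation. In passing from pointwise to integral estimates we follow the method of \cite{MV}. Those deductions are included for completeness and are not part of the proof of the main theorem.

We write $f\lesssim g$ if $f\leq Cg$ with a constant $C$ which does not depend on $\lambda$, $t$ or the space variables.

\section{Damek--Ricci spaces and the Abel transform}

We refer to \cite{ADY} for the material of this section. Put
$$
\mu=\tfrac12\dim\zg,\qquad q=\tfrac12\dim\vg,\qquad \nu=\mu+q=\tfrac{n-1}2,
$$
so that $Q=2\mu+q$. Since $N$ is nonabelian and of $H$-type, $q$ is a positive integer and $\mu\geq1/2$. In particular $\nu\geq3/2$.

The group $S$ is $\vg\times\zg\times\RR^+$ with the product
$$
(v,z,a)(v',z',a')=\big(v+a^{1/2}v',\ z+az'+\tfrac12a^{1/2}[v,v'],\ aa'\big).
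$$
We have $\mathrm d\rho=a^{-1}\di v\di z\di a$ and $\delta=a^{-Q}$, and convolution is given by $f*k(x)=\int_Sf(xy^{-1})k(y)\dir(y)$. We take $X_0=a\partial_a$, while the other $X_i$ come from orthonormal bases of $\vg$ and $\zg$. By \cite[(2.18)]{ADY}, the distance $R=R(v,z,a)$ satisfies
\begin{equation}\label{dist}
\cosh^2\frac R2=\Big(\frac{a^{1/2}+a^{-1/2}}2+\frac{|v|^2}{8a^{1/2}}\Big)^2+\frac{|z|^2}{4a}.
\end{equation}
Throughout the paper we set
$$
r=\min(R,1).
$$

Functions of $R$ alone are called \emph{radial}. The radial Schwartz space $\mathcal S(S)^\sharp$ consists of the smooth radial functions $f$ on $S$ such that $(1+R)^M\nep^{QR/2}\partial_R^jf$ is bounded for all $j,M\in\NN$. The \emph{Abel transform} of such a function is
$$
\mathcal Af(u)=\nep^{-Qu/2}\int_Nf(v,z,\nep^u)\di v\di z\qquad\forall u\in\RR.
$$
If $f=F(\cosh(R/2))$, then \eqref{dist} and a rescaling of $v$ and $z$ give
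\begin{equation}\label{abel}
\mathcal Af(u)=2^{3q+2\mu}\int_NF\Big(\sqrt{(b+|v|^2)^2+|z|^2}\Big)\di v\di z,\qquad b=\cosh\frac u2.
\end{equation}

Let $\mathcal Fg(s)=\int_\RR g(u)\nep^{-isu}\di u$. Apart from \eqref{dist}, the pointwise estimates rely on two standard facts only.
\begin{itemize}
\item[(A)] The spherical transform $\mathcal H$ equals $\mathcal F\circ\mathcal A$, and it is a bijection from $\mathcal S(S)^\sharp$ onto the even Schwartz functions on $\RR$ (see \cite{ADY}, or \cite[Section 2]{AMPS}).
\item[(B)] If $m\in C_c^\infty(\RR)$ is even, then $m(\sqrt L)f=f*(\du\kappa_m)$, where $\kappa_m=\mathcal H^{-1}m$ (see \cite{A,ADY}).
\end{itemize}

For the $L^1$-estimates we also need that, for nonnegative radial $f$,
\begin{equation}\label{polar}
\int_S\du f\dir\lesssim\int_0^\infty f(R)\,r^{n-2}R\,\nep^{QR/2}\di R.
\end{equation}
Indeed, the left-hand side is $\mathcal Hf(0)$, the Riemannian integral of $f$ against the spherical function $\phi_0\lesssim(1+R)\nep^{-QR/2}$, and the sphere of radius $R$ has area $\lesssim r^{n-1}\nep^{QR}$ \cite{A,ADY}.

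Finally we record two elementary integrals. For every positive integer $d$,
\begin{equation}\label{beta}
\int_{\RR^d}(c+|y|^2)^{-d/2-1}\di y=\frac{\pi^{d/2}}{\Gamma(d/2+1)}\,\frac1c\qquad\text{if }\Re c>0.
\end{equation}
This is a beta integral for $c>0$, and both sides are holomorphic in $c$. Moreover, by scaling,
\begin{equation}\label{scale}
\int_N(c+|v|^2+|z|)^{-Q-\sigma}\di v\di z=C_\sigma\,c^{-\sigma}<\infty\qquad\forall c,\sigma>0.
\end{equation}

\section{A contour formula for functions of the Laplacian $L$}

Using the principal branch of the power, define for $\xi>0$ and $R>0$
$$
E(\xi,\eta)=\partial_\eta^{\,q}\,(\xi^2-\eta^2)^{-\mu},\qquad
K(R,w)=E\Big(\cosh\frac R2,\cosh\frac w2\Big).
$$
The function $E$ is homogeneous of degree $-Q$. In the strip $|\Im w|<2\pi$, the number $\cosh(w/2)$ is real only when $w$ is real or purely imaginary, and in the second case it lies in $(-1,1]$. Hence $K(R,\cdot)$ is even and holomorphic in this strip, slit along $(-\infty,-R]$ and $[R,\infty)$.

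\begin{lem}\label{K}
Let $j,\ell\in\NN$. If $\Re w\geq\max(R-1,0)$, $|\Im w|\leq\pi$ and $w\notin[R,\infty)$, then
$$
|\partial_R^j\partial_w^\ell K(R,w)|\lesssim \nep^{-Q\Re w/2}\Big(1+\frac1{|w+R|}\Big)^{\nu}\Big(1+\frac1{|w-R|}\Big)^{\nu+j+\ell}.
$$
\end{lem}

\begin{proof}
We have $K=PD^{-\nu}$, where $P$ is a polynomial of degree $q$ in $\cosh(R/2)$ and $\cosh(w/2)$, and
\begin{equation}\label{factor}
D=\cosh^2\frac R2-\cosh^2\frac w2=\sinh\frac{R+w}2\,\sinh\frac{R-w}2.
\end{equation}
Since $R\leq\Re w+1$, the function $P$ and each of its derivatives are $O(\nep^{q\Re w/2})$. A derivative of $D^{-\nu}$ of order at most $j+\ell$ is $D^{-\nu}$ times a polynomial of degree at most $j+\ell$ in $\coth\frac{R+w}2$ and $\coth\frac{R-w}2$. For $|\Im y|\leq\pi$, the identity $|\sinh(y/2)|^2=\sinh^2(\Re y/2)+\sin^2(\Im y/2)$ gives
$$
|\sinh(y/2)|^{-1}\lesssim\nep^{-|\Re y|/2}\,(1+|y|^{-1}),\qquad|\coth(y/2)|\lesssim1+|y|^{-1}.
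$$
Apply this to $y=w\pm R$ and use Leibniz' rule. The lemma follows, because $|w-R|\leq|w+R|$ and $\nu-q/2=Q/2$.
\end{proof}

Let $\gamma_{\beta,\eps}$ be the positively oriented boundary of the half-strip $\{\Re w>\beta,\ |\Im w|<\eps\}$. It consists of two horizontal rays and a vertical side.

\begin{prop}\label{formula}
Let $m\in C_c^\infty(\RR)$ be even and let $g=\mathcal F^{-1}m$. If $0\leq\beta<R$ and $0<\eps\leq\pi$, then
\begin{equation}\label{loop}
\kappa_m(R)=\frac{c_S}{2\pi i}\int_{\gamma_{\beta,\eps}}K(R,w)\,g'(w)\di w,\qquad c_S=\frac{\Gamma(\mu)}{2^{3q+2\mu}\,\pi^{\nu}}.
\end{equation}
\end{prop}

\begin{proof}
The function $g$ is even and entire, and it decreases rapidly in horizontal strips, as do its derivatives. By Cauchy's theorem and Lemma \ref{K} we may take $\beta=0$ and $\eps=\pi$. The vertical side then contributes nothing, since the integrand is odd.

The map $w\mapsto\eta=\cosh(w/2)$ sends the strip $|\Im w|<2\pi$ onto $\CC\setminus(-\infty,-1]$, and it identifies only $w$ and $-w$. Thus $g(w)=\tilde g(\eta)$, where $\tilde g$ is holomorphic and $|\tilde g(\eta)|\lesssim\log^{-M}(2+|\eta|)$ for every $M$. The two rays are sent to the imaginary axis, traversed downwards. After an integration by parts, the right-hand side of \eqref{loop} becomes $f(R)=F(\cosh(R/2))$, where
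$$
F(\xi)=\frac{c_S}{2\pi i}\int_{-i\infty}^{i\infty}\partial_\eta E(\xi,\eta)\,\tilde g(\eta)\di\eta.
$$
By (A), it suffices to check that $f\in\mathcal S(S)^\sharp$ and $\mathcal Af=g$.

For imaginary $\eta$ we have $\xi^2-\eta^2=\xi^2+|\eta|^2$, so by homogeneity
\begin{equation}\label{hom}
|(\xi\partial_\xi)^j\partial_\eta E(\xi,\eta)|\lesssim(\xi+|\eta|)^{-Q-1}.
\end{equation}
Splitting the integral at $|\eta|=\xi^{1/2}$, we get $|(\xi\partial_\xi)^jF(\xi)|\lesssim\xi^{-Q}\log^{-M}(2+\xi)$ for $\xi\geq1$ and all $j,M$. As $\cosh(R/2)$ is smooth on $S$ by \eqref{dist}, this shows that $f\in\mathcal S(S)^\sharp$.

We compute $\mathcal Af$ from \eqref{abel}. Fubini's theorem applies by \eqref{hom} and \eqref{scale}, since $\tilde g(\eta)/(1+|\eta|)$ is integrable on the imaginary axis. Write $b_v=b+|v|^2$ and $\xi^2=b_v^2+|z|^2$. Since $\partial_\eta E=\mu\,\partial_\eta^{\,q}\big[2\eta(\xi^2-\eta^2)^{-\mu-1}\big]$, formula \eqref{beta} with $d=2\mu$ gives
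$$
\int_\zg\partial_\eta E(\xi,\eta)\di z
=\frac{\pi^\mu}{\Gamma(\mu)}\,\partial_\eta^{\,q}\frac{2\eta}{b_v^2-\eta^2}
=\frac{\pi^\mu\,q!}{\Gamma(\mu)}\Big[\frac1{(b_v-\eta)^{q+1}}-\frac{(-1)^q}{(b_v+\eta)^{q+1}}\Big].
$$
Integrating over $\vg$ by \eqref{beta} with $d=2q$, we find
$$
\mathcal Af(u)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\Big[\frac1{b-\eta}-\frac{(-1)^q}{b+\eta}\Big]\tilde g(\eta)\di\eta.
$$
As $\tilde g$ tends to $0$ at infinity, we may close the contour in the right half-plane. Cauchy's formula gives $\mathcal Af(u)=\tilde g(b)=g(u)$.
\end{proof}

\section{Estimates for the localized wave propagator}

Let $t\in\RR$ and $\lambda>0$. Let $\psi\in C^\infty(\RR)$ be supported in $[-2,2]$, and if $\lambda>1$ assume also that $\psi=0$ on $[-1/2,1/2]$. We consider the even multiplier
$$
m_\lambda^t(s)=\tfrac12\big[\psi(s/\lambda)\,\nep^{its}+\psi(-s/\lambda)\,\nep^{-its}\big].
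$$
The operator $m^t_\lambda(\sqrt L)$ equals $\psi(\sqrt L/\lambda)\cos(t\sqrt L)$ when $\psi$ is even, and $\frac12\psi(\sqrt L/\lambda)\,\nep^{it\sqrt L}$ when $\psi$ is supported in $[1/2,2]$. We write its convolution kernel as $k_\lambda^t=\du\kappa_\lambda^t$, and we put
$$
A_j(\lambda,R)=\lambda^2\,(1+\lambda)^{n-2+j}\,(1+\lambda r)^{-(n-1)/2}.
$$

\begin{teo}\label{main}
For all $j,M\in\NN$ there is a constant $C$, depending only on $S$, $j$ and $M$, such that
$$
|\partial_R^j\kappa_\lambda^t(R)|\leq C\,\|\psi\|_{C^M}\,A_j(\lambda,R)\,\nep^{-QR/2}\,\big(1+\lambda\big|R-|t|\big|\big)^{-M}\qquad\forall R\geq0.
$$
\end{teo}

\begin{proof}
We may assume that $\|\psi\|_{C^M}=1$, that $R>0$ and, after reflecting $\psi$ if necessary, that $t\geq0$. Set
$$
\eps=\frac1{1+\lambda},\qquad\beta=\max(R-\eps,0),\qquad
\ell=\begin{cases}0&\text{if }\lambda\leq1,\\ M&\text{if }\lambda>1.\end{cases}
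$$
Let $g=\mathcal F^{-1}m_\lambda^t$. An $\ell$-fold primitive of $g'$ is
$$
g_\ell(w)=\frac1{2\pi}\int_\RR(is)^{1-\ell}m_\lambda^t(s)\,\nep^{isw}\di s
=\frac{\lambda^{2-\ell}}{4\pi}\sum_\pm\int_\RR(is)^{1-\ell}\psi(\pm s)\,\nep^{i\lambda s(w\pm t)}\di s.
$$
If $\Re w\geq0$ and $|\Im w|\leq1/\lambda$, then the last exponentials are bounded by $\nep^2$ for $|s|\leq2$, and $|w+t|\geq|w-t|$. For such $w$, integrating by parts $M$ times gives
\begin{equation}\label{g}
|g_\ell(w)|\lesssim\frac{\lambda^{2-\ell}}{(1+\lambda|w-t|)^M}\leq\lambda^{2-\ell}\,\frac{(1+\lambda|w-R|)^M}{(1+\lambda|R-t|)^M}.
\end{equation}

Now differentiate \eqref{loop} $j$ times, keeping the contour fixed, and integrate by parts $\ell$ times:
$$
\partial_R^j\kappa_\lambda^t(R)=(-1)^\ell\,\frac{c_S}{2\pi i}\int_{\gamma_{\beta,\eps}}\partial_R^j\partial_w^\ell K(R,w)\,g_\ell(w)\di w.
$$
The integrand is odd in $w$, so we discard the vertical side if $\beta=0$. Call the remaining path $\gamma$, and write $\zeta=w-R$. On $\gamma$ we have
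$$
|\zeta|\geq\eps,\qquad|w+R|\geq\max(R,\eps),\qquad\Re w\geq R+|\zeta|-3.
$$
Hence Lemma \ref{K} gives, with $\nep^{-Q|\zeta|/2}$ absorbing powers of $1+|\zeta|$,
$$
|\partial_R^j\partial_w^\ell K(R,w)|\lesssim\nep^{-QR/2}\,(r+\eps)^{-\nu}\,|\zeta|^{-\nu-j-\ell}\,(1+|\zeta|)^{-M}.
$$
On $\gamma$ we also have
$$
(1+\lambda|\zeta|)^M\leq3^M\,(\lambda|\zeta|)^\ell\,(1+|\zeta|)^M.
$$
This is clear if $\lambda\leq1$, and follows from $\lambda|\zeta|\geq1/2$ if $\lambda>1$. Together with \eqref{g}, these inequalities yield
$$
|\partial_R^j\kappa_\lambda^t(R)|\lesssim\frac{\lambda^2\,(r+\eps)^{-\nu}\,\nep^{-QR/2}}{(1+\lambda|R-t|)^M}\int_\gamma\frac{|\mathrm dw|}{|w-R|^{\nu+j}}.
$$
Since $\nu>1$, the integral is $\lesssim\eps^{1-\nu-j}$. Finally $r+\eps\geq\eps(1+\lambda r)$ and $2\nu-1=n-2$, so that $\lambda^2(r+\eps)^{-\nu}\eps^{1-\nu-j}\leq A_j(\lambda,R)$.
\end{proof}

We now put the estimate in the form given in \cite{MV}. Fix $\tau\in[0,1/2]$. The amplitudes in \cite[Theorem 4.1]{MV} (for $j=0$) and in \cite[Theorem 5.1]{MV} (for $j=1$) are
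$$
B_j(\lambda,R)=\begin{cases}
r^{-n-j}\sum_{k=1}^{(n-1)/2+j}(\lambda r)^{k+1}&\text{if $\dim\zg$ is even,}\\[2pt]
\lambda^{(n+1)/2+j}&\text{if $\dim\zg$ is odd, $\lambda\geq1$, $R\geq1$,}\\[2pt]
r^{-n-j}\sum_{k=1}^{n/2+j}(\lambda r)^{k+1/2+\tau}&\text{if $\dim\zg$ is odd, $\lambda\geq1$, $R<1$,}\\[2pt]
r^{-n-j+3/2+\tau}\lambda^2&\text{if $\dim\zg$ is odd, $\lambda<1$.}
\end{cases}
$$
From $1+\lambda\leq(1+\lambda r)/r$ we obtain
\begin{equation}\label{AB}
A_j(\lambda,R)\leq r^{-n-j}\,(\lambda r)^2\,(1+\lambda r)^{(n-3)/2+j}\lesssim B_j(\lambda,R).
\end{equation}
For the second inequality, keep the first term of each sum if $\lambda r\leq1$ and the last term otherwise.

\begin{coro}[{\cite[Theorem 4.1]{MV}}]\label{G}
If $\psi$ is even, there is a function $G_\lambda$ such that, for all $t\in\RR$ and with $R=R(x)$,
$$
k_\lambda^t(x)=\du(x)\,\nep^{-QR/2}\big[G_\lambda(R,R-t)+G_\lambda(R,R+t)\big],
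$$
and, for every $M\in\NN$,
$$
|G_\lambda(R,u)|\leq C_M\,\|\psi\|_{C^M}\,A_0(\lambda,R)\,(1+\lambda|u|)^{-M}.
$$
The same bound holds with $B_0$ in place of $A_0$.
\end{coro}

\begin{proof}
Choose a smooth function $\vartheta$ which vanishes on $(-\infty,-1]$ and satisfies $\vartheta(y)+\vartheta(-y)=1$. Put
$$
G_\lambda(R,u)=\vartheta\big(\lambda(R-u)\big)\,\nep^{QR/2}\,\kappa_\lambda^{R-u}(R).
$$
The identity holds because $\kappa^t_\lambda$ is even in $t$. If $G_\lambda(R,u)\neq0$, then $R-u\geq-1/\lambda$, and so $|u|\leq\big|R-|R-u|\big|+2/\lambda$. Now apply Theorem \ref{main} and \eqref{AB}.
\end{proof}

Since $A_0\lesssim\max(\lambda^2,\lambda^n)$, this also proves the bound announced in \cite[Remark 5.5]{MV}. The next estimate becomes \cite[Proposition 4.2]{MV} when $t$ is replaced by $t/\lambda$. From now on, the constants in estimates for $k^t_\lambda$ are proportional to $\|\psi\|_{C^M}$ for some large $M$.

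\begin{prop}\label{L1}
For every $\sigma\geq0$,
$$
\int_S|k_\lambda^t|\,(1+\lambda R)^\sigma\dir\lesssim(1+\lambda|t|)^{1+\sigma}\,\big(1+\lambda\min(|t|,1)\big)^{(n-3)/2}.
$$
\end{prop}

\begin{proof}
By Theorem \ref{main}, \eqref{polar} and the first inequality in \eqref{AB}, the integral is at most a constant times
$$
\lambda\int_0^\infty(1+\lambda R)^{1+\sigma}\,(1+\lambda r)^{(n-3)/2}\,\big(1+\lambda\big|R-|t|\big|\big)^{-M}\di R.
$$
Replacing $R$ by $|t|$ in the first two factors costs at most $(1+\lambda|R-|t||)^{\nu+\sigma}$. Take $M>\nu+\sigma+1$.
\end{proof}

\begin{remark}\label{sine}
Let $\psi$ be even and $m(s)=\psi(s)\sin(ts)/s$. Then
$$
(\mathcal F^{-1}m)'(w)=\frac1{4\pi}\int_\RR\psi(s)\big[\nep^{is(w+t)}-\nep^{is(w-t)}\big]\di s,
$$
which for $t\geq0$ satisfies \eqref{g} with $\lambda=1$ and $\ell=0$. No other bound on the multiplier was used above. Hence the kernel of $m(\sqrt L)$ has $L^1(\rho)$-norm $\lesssim1+|t|$.
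\end{remark}

\section{Estimates for the gradient of the localized wave propagator}

The pointwise estimate for the gradient is already contained in Theorem \ref{main}.

\begin{coro}[{\cite[Theorem 5.1]{MV}}]\label{H}
For $i=0,\dots,n-1$ and every $M\in\NN$,
\begin{equation}\label{grad}
|X_ik_\lambda^t|\leq C_M\,\|\psi\|_{C^M}\,\du\,\nep^{-QR/2}\,A_1(\lambda,R)\,\big(1+\lambda\big|R-|t|\big|\big)^{-M}.
\end{equation}
If $\psi$ is even, then $X_ik_\lambda^t=\du\nep^{-QR/2}[H_\lambda(R,R-t)+H_\lambda(R,R+t)]$, where
$$
|H_\lambda(R,u)|\leq C_M\,\|\psi\|_{C^M}\,A_1(\lambda,R)\,(1+\lambda|u|)^{-M}.
$$
The same bounds hold with $B_1$ in place of $A_1$. As in \cite{MV}, the function $H_\lambda$ also depends on $i$ and on the value of $X_iR$.
\end{coro}

\begin{proof}
Away from the identity, $X_ik^t_\lambda=(X_i\du)\,\kappa^t_\lambda+\du\,(X_iR)\,\partial_R\kappa^t_\lambda$. Here $|X_iR|\leq1$, $X_0\du=-\frac Q2\du$, and $X_i\du=0$ for $i\geq1$. As $A_0\leq A_1$, Theorem \ref{main} gives \eqref{grad}. The function $H_\lambda$ is obtained with the cutoff $\vartheta$ exactly as in Corollary \ref{G}.
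\end{proof}

Write $\|\nabla f\|^2=\sum_i|X_if|^2$. The following estimate is \cite[Proposition 5.3]{MV}, again with $t$ rescaled. At low frequencies we borrow from \cite{V,MV} the idea of factoring out $\du\cosh^{-Q}(R/2)$.

\begin{prop}\label{gradL1}
We have
$$
\int_S\|\nabla k_\lambda^t\|\dir\lesssim\lambda\,(1+\lambda|t|)\,\big(1+\lambda\min(|t|,1)\big)^{(n-3)/2}.
$$
\end{prop}

\begin{proof}
If $\lambda>1$, then $A_1\leq2\lambda A_0$, and we integrate \eqref{grad} as in Proposition \ref{L1}. So let $\lambda\leq1$, and assume that $t\geq0$. By \eqref{grad}, the ball $R\leq2$ contributes $O(\lambda^2)$. For $R>2$ write $k^t_\lambda=h\,\Phi(R)$, where
$$
h=\du\cosh^{-Q}\frac R2=2^Q\big[(1+a+|v|^2/4)^2+|z|^2\big]^{-Q/2}.
$$
By \eqref{loop} and the homogeneity of $E$,
$$
\Phi(R)=\frac{c_S}{2\pi i}\int_{\gamma_{-1,1}}E(1,y)\,g'(R+\zeta)\di\zeta,\qquad y=\frac{\cosh((R+\zeta)/2)}{\cosh(R/2)}.
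$$
On this contour, Lemma \ref{K} shows that $E(1,y)$ and $\partial_\zeta[E(1,y)]$ are $O(\nep^{-Q\Re\zeta/2})$. Moreover
$$
\Big|\frac{\partial_Ry}{\partial_\zeta y}\Big|=\frac{|\sinh(\zeta/2)|}{\cosh(R/2)\,|\sinh((R+\zeta)/2)|}\lesssim\nep^{-R},
$$
so $\partial_R[E(1,y)]=O(\nep^{-R}\nep^{-Q\Re\zeta/2})$. Estimate \eqref{g} holds for $g'=g_0$ and, with the same proof, for $g''=g_{-1}$. Therefore
$$
|\Phi(R)|\lesssim\frac{\lambda^2}{(1+\lambda|R-t|)^3},\qquad
|\Phi'(R)|\lesssim\frac{\lambda^3+\lambda^2\nep^{-R}}{(1+\lambda|R-t|)^3}.
$$
By \eqref{polar},
$$
\int_{R>2}h\,|\Phi'(R)|\dir\lesssim\int_2^\infty R\,|\Phi'(R)|\di R\lesssim\lambda(1+\lambda t).
$$

It remains to treat the term in which $h$ is differentiated. The left invariant vector fields are spanned by $a\partial_a$, by $a^{1/2}(\partial_{v'}+\frac12\partial_{[v,v']})$ with $v'\in\vg$, and by $a\partial_{z'}$ with $z'\in\zg$. With $\omega=1+a+|v|^2+|z|$, this gives
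$$
\|\nabla h\|\lesssim(a+a^{1/2}|v|)\,\omega^{-Q-1}\lesssim a^{1/2}\omega^{-Q-1/2}.
$$
By \eqref{scale}, $\int_N\|\nabla h\|\di v\di z\lesssim1$ uniformly in $a$. Since $R\geq|\log a|$ by \eqref{dist}, we conclude that
$$
\int_{R>2}\|\nabla h\|\,|\Phi(R)|\dir\lesssim\lambda^2\int_0^\infty\big(1+\lambda\max(|\log a|-t,0)\big)^{-3}\,\frac{\mathrm da}a\lesssim\lambda(1+\lambda t).
$$
This completes the proof.
\end{proof}

Propositions \ref{L1} and \ref{gradL1} are the kernel bounds from which \cite[Corollaries 4.3 and 5.4]{MV} derive the multiplier estimates of \cite{HS,V} by Fourier inversion in $t$. We do not repeat that step.

\section{Growth estimates for the wave equation}

Let $m$ be a symbol of order $-\alpha$, that is, $m\in C^\infty(\RR)$ and $|m^{(j)}(s)|\leq C_j(1+|s|)^{-\alpha-j}$ for all $j\in\NN$. In this section $L^p$ means $L^p(\rho)$.

\begin{teo}[{\cite[Theorem 6.1]{MV}}]\label{Lp}
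Let $1\leq p\leq\infty$ and $\theta=|2/p-1|$, so that $\theta\nu=(n-1)|1/p-1/2|$.
\begin{itemize}
\item[(i)] If $\alpha>\theta\nu$, then $\|m(\sqrt L)\cos(t\sqrt L)\|_{L^p\to L^p}\lesssim(1+|t|)^\theta$.
\item[(ii)] If $\alpha>\theta\nu-1$, then $\big\|m(\sqrt L)\frac{\sin(t\sqrt L)}{\sqrt L}\big\|_{L^p\to L^p}\lesssim1+|t|$.
\end{itemize}
\end{teo}

\begin{proof}
Right convolution with $k$ has norm at most $\|k\|_{L^1}$ on every $L^p$. Take an even $\chi\in C^\infty(\RR)$ which is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. Put $\varphi(s)=\chi(s)-\chi(2s)$ for $s>0$ and $\varphi(s)=0$ otherwise. Then $1=\chi(2s)+\sum_{j\geq0}\varphi(2^{-j}s)$ for $s\geq0$.

Let $\lambda=2^j\geq1$. Proposition \ref{L1} with $\psi(s)=2m(\lambda s)\varphi(s)$ shows that the operators $m(\sqrt L)\varphi(\sqrt L/\lambda)\nep^{\pm it\sqrt L}$ have norm $\lesssim\lambda^{\nu-\alpha}(1+|t|)$ on $L^1$ and $L^\infty$. On $L^2$ their norm is $\lesssim\lambda^{-\alpha}$. By interpolation, on $L^p$ it is $\lesssim\lambda^{\theta\nu-\alpha}(1+|t|)^\theta$, which is summable over $j$ in case (i). In case (ii) we replace $m(s)$ by $m(s)/s$, and so $\alpha$ by $\alpha+1$.

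The remaining low frequency part is the product of $T=m(\sqrt L)\chi(2\sqrt L)$ with either $\chi(\sqrt L)\cos(t\sqrt L)$ or $\chi(\sqrt L)\sin(t\sqrt L)/\sqrt L$. The first of these two operators has norm $\lesssim(1+|t|)^\theta$ on $L^p$, by Proposition \ref{L1} and interpolation. The second has norm $\lesssim1+|t|$, by Remark \ref{sine}. To see that $T$ is bounded on $L^p$, write
$$
m(s)\chi(2s)=m(0)\chi(2s)+\sum_{j<0}\big(m(s)-m(0)\big)\varphi(2^{-j}s)\qquad\forall s\geq0.
$$
By Proposition \ref{L1} with $t=0$, the first term has an integrable kernel, and the kernel of the term with index $j$ has $L^1$-norm $\lesssim2^j$.
\end{proof}

Taking for $m$ a power of $1+s^2$, we obtain the Sobolev estimate of \cite[Corollary 6.2]{MV}.

\begin{coro}
Let $u$ solve $\partial_t^2u+Lu=0$ with $u(0,\cdot)=f_0$ and $\partial_tu(0,\cdot)=f_1$ in $L^2$. If $1<p<\infty$, $\alpha_0>(n-1)|1/p-1/2|$ and $\alpha_1>(n-1)|1/p-1/2|-1$, then
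$$
\|u(t,\cdot)\|_{L^p}\lesssim(1+|t|)^{|2/p-1|}\,\|(1+L)^{\alpha_0/2}f_0\|_{L^p}+(1+|t|)\,\|(1+L)^{\alpha_1/2}f_1\|_{L^p}.
$$
\end{coro}

The critical values of $\alpha_0$ and $\alpha_1$ are not reached by this dyadic summation. They are treated in \cite{WYZ}.

\end{document}
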